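# Robust Positivity under Persistent Disturbances is Undecidable

Claude

*Autonomous unpublished manuscript*

### Linear recurrence sequences with explicitly given curved neighbourhoods

**Abstract.** The Positivity Problem asks whether a Linear Recurrence Sequence (LRS) stays non-negative. Its robust variants require this to hold despite imprecision. When the extent of the imprecision is given explicitly, decidability has been known at low orders, and number-theoretic hardness beyond them. We show that if the imprecision acts at every step, Robust Positivity is undecidable. This holds for one fixed integer recurrence, with disturbances ranging over a given ellipse. Equivalently, no algorithm decides, for integer LRS $u,v,w$, whether $u_n\ge\sum_{k<n}\sqrt{v_k^2+w_k^2}$ for all $n$. The result extends to every compact convex semialgebraic disturbance shape that is not a polytope. The proof is unconditional, and encodes Hilbert's Tenth Problem in the small divisors of a rotation of the two-dimensional torus.

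## 1 Introduction

A Linear Recurrence Sequence (LRS) of order $\kappa$ is generated from an initialisation $\mathbf c=(u_0,\dots,u_{\kappa-1})$ by a relation
$$u_{n+\kappa}=a_{\kappa-1}u_{n+\kappa-1}+\dots+a_0u_n,\qquad a_0\neq0 .$$
If $\mathbf A$ is the companion matrix of the relation $\mathbf a$, then $u_n$ is the first coordinate of $\mathbf A^n\mathbf c$. Positivity (is every term non-negative?) is therefore the basic safety question for linear dynamical systems: does the orbit stay in a halfspace?

Ouaknine and Worrell [15] decided Positivity up to order 5, and showed that a procedure for order 6 would compute Diophantine constants that are presently out of reach. Recent preprints decide the Skolem Problem [19], and Positivity for LRS without repeated characteristic roots (see [10] and the references there), at all orders. General Positivity remains open.

A system that models measurements is imprecise, both in its initial state and in its transitions. The standard model in control theory adds a bounded disturbance at each step:
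$$\mathbf x_0=\mathbf c,\qquad \mathbf x_{n+1}=\mathbf A\mathbf x_n+\mathbf B\mathbf w_n,\qquad \mathbf w_n\in\mathcal W. \tag{1}$$
We ask whether the first coordinate stays non-negative whatever the disturbances. There is one matrix, one initial point, one linear constraint and one convex set, and the worst disturbance for each horizon is known explicitly. We prove that the question is nevertheless undecidable.

**Related Work.** Akshay, Bazille, Genest and Vahanwala [3] studied robustness to perturbations of the initialisation. Our starting point is the work of Vahanwala [18], where the neighbourhood is an ellipsoid given as input. There, Robust Positivity is shown to be decidable up to order 4 and Diophantine hard at order 5. That paper also asks whether results of this kind hold across a wide class of norms.

For disturbances at every step, D'Costa *et al.* [7, 8] obtain decidability results when the disturbances are arbitrarily small. When their bound is given, they obtain hardness for a subclass of the Skolem Problem [8]. Shirmohammadi and Worrell [17] decide Positivity at order 2 for disturbances in a given interval. Fijalkow *et al.* [9] prove that point-to-point reachability in (1) is Positivity-hard for polytopes of controls, and undecidable for finite unions of affine subspaces. Other undecidability results use floating-point rounding [13], or semialgebraic initial sets together with repeated visits to a target [12]. To our knowledge, undecidability was not known for halfspace safety under bounded convex disturbances.

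**Our contribution.** We prove **unconditional undecidability** for this problem. The recurrence is fixed, and the conclusion holds for **every compact convex semialgebraic shape that is not a polytope**.

| Source of imprecision | Given neighbourhood | Robust Positivity |
|---|---|---|
| Initialisation | Ellipsoid | Decidable at order $\le4$, Diophantine hard at order 5 [18] |
| Every step | Interval, in the newest term | Decidable at order 2 [17] |
| Every step | Ellipse | **Undecidable for a fixed recurrence** |
| Every step | Linear image of any fixed non-polyhedral shape | **Undecidable for a fixed recurrence** |

*Table 1: Earlier results and the results of this paper.*

The main step is of independent interest: it is undecidable whether the partial sums of a quotient of two LRS are bounded below. The tools we cite are classical, and we use none of the recent work on the Skolem Problem.

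**Structure of the paper.** In §2 we compute the worst case of (1). In §3 we state the problems and results, and outline the proof. The number theory is developed in §4. We encode equations in small divisors in §5, and recover these from partial sums in §6. The main theorem follows in §7, and §8 discusses extensions and limitations. An approximation lemma is proved in Appendix A.

## 2 The worst-case closed form

A **shape** is a non-empty compact convex set $\mathcal W\subset\mathbb R^s$ that is semialgebraic over the real algebraic numbers. Its support function is $h(\mathbf q)=\max_{\mathbf w\in\mathcal W}\langle\mathbf q,\mathbf w\rangle$. Put $u_n=\mathbf e_1^T\mathbf A^n\mathbf c$ and $\mathbf q_k^T=-\mathbf e_1^T\mathbf A^k\mathbf B$. Unrolling (1) and optimising each disturbance separately gives
$$\min\ \mathbf e_1^T\mathbf x_n=u_n-\sum_{k<n}h(\mathbf q_k). \tag{2}$$
The sequence $u$ and the $s$ coordinates of $\mathbf q$ satisfy $\mathbf a$. Conversely, any $s+1$ solutions of $\mathbf a$ arise in this way: their initialisations are $\mathbf c$ and the columns of $-\mathbf B$.

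Our sequences are built from the multiplicative group $\Gamma$ generated by
$$\frac{2+i}{2-i}\qquad\text{and}\qquad\frac{3+2i}{3-2i}.$$
This group lies on the unit circle, and is free abelian of rank two by unique factorisation in $\mathbb Z[i]$. A basis $\gamma_1,\gamma_2$ of $\Gamma$ will be fixed once and for all in Proposition 7. We write $\gamma_j=e^{2\pi i\theta_j}$, $\theta=(\theta_1,\theta_2)$, and $\gamma^m=\gamma_1^{m_1}\gamma_2^{m_2}$ for $m\in\mathbb Z^2$.

Let $\mathcal R(d_0)$ consist of the sequences given by rational polynomials of degree at most $d_0$ in $n$ and the real and imaginary parts of $\gamma_1^n,\gamma_2^n$. These are rational LRS. Their characteristic roots are among the $\gamma^m$ with $|m_1|,|m_2|\le d_0$, with multiplicities at most $d_0+1$.

Throughout, $|\cdot|$ is the Euclidean norm, and $f\ll g$ means $f=O(g)$.

## 3 Robust Positivity Problems under disturbances

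Fix a shape $\mathcal W$. The input consists of $\mathbf a,\mathbf c,\mathbf B$, with real algebraic entries.

**Problem 1 ($\mathcal W$-Robust Positivity).** Decide whether every trajectory of (1) satisfies $\mathbf e_1^T\mathbf x_n\ge0$ for all $n$.

**Problem 2 ($\mathcal W$-Robust Uniform Ultimate Positivity).** Decide whether there is an $n_0$ such that every trajectory of (1) satisfies $\mathbf e_1^T\mathbf x_n\ge0$ for all $n\ge n_0$.

**Theorem 1 (Main Undecidability Result).** *There is a recurrence relation $\mathbf a$ with integer coefficients such that, for every shape $\mathcal W$ that is not a polytope, Problem 1 restricted to $\mathbf a$ is $\Pi^0_1$-complete, and Problem 2 restricted to $\mathbf a$ is undecidable. If $\mathcal W$ is the Euclidean unit disc, this holds with integer $\mathbf c$ and $\mathbf B$.*

By (2), the case of the disc reads as follows.

**Corollary 2.** *Given three integer solutions $u,v,w$ of the fixed relation $\mathbf a$, it is undecidable whether*
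$$u_n\ \ge\ \sum_{k<n}\sqrt{v_k^2+w_k^2}\qquad\text{for all } n .$$

The curvature of $\mathcal W$ lets us perform a division inside the sum (2), so the substance of the proof concerns quotients.

By the Davis–Putnam–Robinson–Matiyasevich theorem [14], there is an integer polynomial $P(\nu;y_1,\dots,y_r)$ for which the set
$$\{\nu\in\mathbb N:\ P(\nu;y)=0\text{ for some }y\in\mathbb Z^r\}$$
is $\Sigma_1^0$-complete. We call its members **solvable**. We take $r\ge3$, and let $d\ge2$ bound the degree of $P$ in $y$.

**Theorem 3 (Sums of Quotients).** *There are an integer $d_0$ and an algorithm which, given $\nu$, outputs sequences $U,V\in\mathcal R(d_0)$ with $V_k\ge1$ for all $k$, and an integer $K$, such that:*

1. *if $\nu$ is unsolvable, then $\sum_{k<n}U_k/V_k\ge-K$ for all $n$;*
2. *if $\nu$ is solvable, then $\liminf_n\sum_{k<n}U_k/V_k=-\infty$.*

### 3.1 The reduction: An overview

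For a slowly varying function $g$ and $|\zeta|=1$, summation by parts gives
$$\sum_{k\le n}g(k)\zeta^k\approx\zeta^n\left(\frac{g(n)}{1-\bar\zeta}+\frac{g'(n)}{|1-\zeta|^2}\right).$$
We know little about the size of the small divisors $|1-\gamma^m|$. But **the coefficient of $g'(n)$ is positive**, whatever that size is. Our strategy is as follows.

1. Find frequencies $m$, in prescribed positions, whose small divisors dominate all others along a thin strip (§4).
2. Design Fourier coefficients whose time derivative is concentrated on a slowly turning strip, and can be negative only where $m$ and the time encode a solution of $P$ (§5).
3. Cancel the term in $g(n)$ by combining sums of several lengths. Then add a penalty that discards the times at which the remaining phases are not aligned (§6).

If $\nu$ is unsolvable, all the surviving terms are non-negative. If $\nu$ is solvable, the strip repeatedly sweeps over a dominant negative term.

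## 4 Diophantine Approximation

Let $\mu(m)$ be the distance from $m\cdot\theta$ to the nearest integer, so that $|1-\gamma^m|=2\sin(\pi\mu(m))$. We use two classical results. The first is Baker's theorem, applied to $\Gamma$.

**Theorem 4 (see [4]).** *There is an integer $\tau\ge2$ such that $\mu(m)\gg|m|^{-\tau}$ for all non-zero $m\in\mathbb Z^2$.*

Changing the basis of $\Gamma$ affects only the implied constant.

**Theorem 5 (Transference).** *If a lattice in $\mathbb R^3$ has no non-zero point in the box $\{|x_i|<1/r_i\}$, then its dual meets every translate of the box $\{|x_i|\le2r_i\}$.*

This follows by rescaling from [5]: in dimension three, the first minimum of a lattice times the covering radius of its dual is at most $3/2$. We apply it to the mutually dual unimodular lattices
$$\Lambda=\{(m,\ m\cdot\theta-p):m\in\mathbb Z^2,\ p\in\mathbb Z\},\qquad \Lambda^*=\{(p-j\theta,\ j):p\in\mathbb Z^2,\ j\in\mathbb Z\}.$$

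**Lemma 6.** *For all $T\ge1$, $n_0\in\mathbb Z$ and $y\in\mathbb R^2$, there is an integer $n$ with $|n-n_0|\le T$ and $n\theta\equiv y+O(T^{-1/\tau})\pmod{\mathbb Z^2}$.*

*Proof.* By Theorem 4, for a small constant $c>0$, the lattice $\Lambda$ has no non-zero point in the open box with half-sides $cT^{1/\tau},cT^{1/\tau},2/T$, once $T$ is large. Apply Theorem 5. For bounded $T$ the statement is trivial. ∎

The next proposition supplies the dominant frequencies. It does not require the true approximation exponents of $\theta$ to be known. Put $\delta=1/(100\tau^3)$.

**Proposition 7 (Isolated small divisors).** *There are a basis of $\Gamma$, a constant $\alpha\in(0,1)$ and an unbounded set $\mathcal M\subset[1,\infty)$ with the following property. Let $M\in\mathcal M$, and let $z\in\mathbb R^2$ satisfy $M\le z_1\le10M$ and $|z_2|\le\alpha z_1/2$. Then there is an $m\in\mathbb Z^2$ such that, with $\mu=\mu(m)$:*

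**(a)** *$|m-z|\le M^{1-\delta}$ and $0<\mu\le1/M$;*

**(b)** *$\sum\mu(m')^{-2}\le M^{1-\delta}\mu^{-2}$, summed over $M^{1/2}\le|m'|\le M^{1+\delta}$ with $|m_2'|\le\alpha|m_1'|$;*

**(c)** *$\sum\mu(m')^{-2}\le M^{-\delta}\mu^{-2}$, summed over $m'\notin\mathbb Zm$ with $|m'|\le M^{1+\delta}$ and $|\det(m,m')|\le M^{1+\delta}$.*

*Proof.* Start with any basis of $\Gamma$. A *frame of size $R$* is a pair $u,u'\in\mathbb Z^2$ with $|u|,|u'|\le R$ and $|\det(u,u')|\ge R^{2-\delta}$. Let $\omega$ be the supremum of those $\omega'$ for which there are frames of arbitrarily large size $R$ with $\mu(u),\mu(u')\le R^{-\omega'}$.

**Step 1: $1+2/\tau\le\omega\le\tau$.** The upper bound follows from Theorem 4. For the lower bound we use consecutive best approximations, in the manner of Jarník [11].

Let $j_1<j_2<\cdots$ be the positive integers at which the sup-norm distance from $j\theta$ to $\mathbb Z^2$ attains a new minimum, and let $\varepsilon_i\to0$ be these minima. The points of $\Lambda^*$ corresponding to $j_i$ and $j_{i+1}$ are linearly independent. Their cross product is a non-zero point of $\Lambda$. Its first two coordinates are $O(j_{i+1}\varepsilon_i)$ and its third is $O(\varepsilon_i^2)$. Theorem 4 gives $j_{i+1}\gg\varepsilon_i^{-1-2/\tau}$.

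The open box with half-sides $\varepsilon_i,\varepsilon_i,j_{i+1}$ contains no non-zero point of $\Lambda^*$. Apply Theorem 5 to the translates centred at $(10/\varepsilon_i,0,0)$ and $(0,10/\varepsilon_i,0)$. For large $i$ we get a frame of size $20/\varepsilon_i$ with $\mu(u),\mu(u')\le2/j_{i+1}$, as required.

**Step 2: A sector without exceptional vectors.** Call $m\ne0$ *exceptional* if $\mu(m)\le|m|^{-\omega-\tau\delta}$. An exceptional vector with length in $[R^{1-\delta/3},R]$ has $\mu(m)\le R^{-\omega-\tau\delta/3}$. For large $R$, two such vectors cannot form a frame of size $R$, so the sine of their angle is at most $R^{-\delta/3}$.

Boundedly many ranges of this form cover $[R^\delta,R^2]$. Hence the directions of the exceptional vectors with length in $[R^\delta,R^2]$ lie in boundedly many arcs of the projective line, each of length $o(1)$.

Take a sequence $R\to\infty$ of sizes of frames $u,u'$ with $\mu(u),\mu(u')\le R^{-\omega+\delta}$. Along a subsequence, the arcs converge to finitely many points. Choose a rational direction different from all of them, and change the basis of $\Gamma$ so that it becomes $(1,0)$. This preserves absolute determinants and distorts lengths by bounded factors. For some $\alpha\in(0,1)$ and all large $R$ in the subsequence, we obtain
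$$\mu(m)\gg|m|^{-\omega-\tau\delta}\qquad\text{whenever } R^{2\delta}\le|m|\le R^{3/2},\quad |m_2|\le\alpha|m_1|. \tag{3}$$
Let $\mathcal M$ consist of the numbers $M=R^{1+3\delta}$, for sufficiently large $R$ in this subsequence.

**Step 3: A primitive vector near $z$.** Lift $u,u'$ to $\Lambda$, with third coordinates of absolute value $\mu(u),\mu(u')$. The coordinates of $z$ in the basis $u,u'$ are $O(R^{4\delta})$. Rounding them gives a point $v_0\in\Lambda$ whose projection $m^0\in\mathbb Z^2$ is within $O(R)$ of $z$, and whose third coordinate is $O(R^{-\omega+5\delta})$.

We may assume $\det(m^0,u)\ne0$. Write the lift of $u$ as a multiple of a primitive vector $v_1\in\Lambda$. Extend $v_1$ to a basis of $\Lambda$, in which $v_0=(n_1,n_2,n_3)$. The integer $g=\gcd(n_2,n_3)$ divides $\det(m^0,u)$, so $0<g\ll M^2$. Both $g/\varphi(g)$ and the number of divisors of $g$ are therefore $R^{o(1)}$. By inclusion–exclusion, some integer $t\in[0,R^\delta]$ has $\gcd(n_1+t,g)=1$.

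Thus $v=v_0+tv_1=(m,\pm\mu)$ is primitive in $\Lambda$, and
$$|m-z|\ll R^{1+\delta}=o(M^{1-\delta}),\qquad \mu\le M^{-\omega+6\tau\delta}. \tag{4}$$
This proves (a).

**Step 4: Isolation.** We claim that every $v'=(m',\mu')\in\Lambda$ with
$$|m'|\le2M^{1+\delta},\qquad|\det(m,m')|\le M^{1+1/(4\tau)},\qquad|\mu'|\le M^{2\delta}\mu \tag{5}$$
belongs to $\mathbb Zv$.

Suppose not. As $v$ is primitive, $v$ and $v'$ are independent. Decompose $m'=\lambda m+m^\perp$ orthogonally, so that $|\lambda|\ll M^\delta$ and $|m^\perp|\ll M^{1/(4\tau)}$. Put $Q=M^{1/(2\tau)}$. Dirichlet's theorem gives integers $p,q$ with $1\le q\le Q$ and $|q\lambda-p|\le1/Q$. The non-zero point $(m'',\mu'')=qv'-pv$ satisfies
$$|m''|\ll M/Q,\qquad|\mu''|\ll QM^{-\omega+7\tau\delta}=o(1/M).$$
Hence $m''\ne0$, and $|m''|\gg M^{1/\tau}$ by Theorem 4. The component of $m''$ orthogonal to $m$ is only $O(M^{3/(4\tau)})$, so the lines through $m''$ and $m$ make an angle $o(1)$. We may therefore apply (3) to $m''$, which gives
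$$(M/Q)^{-\omega-\tau\delta}\ll QM^{-\omega+7\tau\delta},\qquad\text{and so}\qquad M^{1/\tau^2}\le Q^{\omega-1}\ll M^{8\tau\delta}.$$
This contradicts the choice of $\delta$, and proves the claim.

**Step 5: Summation.** Lift each $m'$ with $|m'|\le M^{1+\delta}$ to $(m',\mu')\in\Lambda$ with $|\mu'|=\mu(m')$. A *strip* is a set of such $m'$ on which $\det(m,m')$ lies in an interval of length $M^{1+1/(4\tau)}$.

Apply Step 4 to differences. Within a strip, only $O(M^\delta)$ vectors have $\mu'$ in any given interval of length $M^{2\delta}\mu$. So for $0<\eta\le M^{2\delta}\mu$, the vectors of a strip with $\mu(m')\ge\eta$ contribute $O(M^\delta\eta^{-2})$ to $\sum\mu(m')^{-2}$.

The vectors in (c) lie in one strip, and Step 4 allows $\eta=M^{2\delta}\mu$. Their sum is $O(M^{-3\delta}\mu^{-2})$.

The vectors in (b) lie in $O(M^{1+\delta-1/(4\tau)})$ strips, and (3) and (4) allow $\eta\gg M^{-9\tau\delta}\mu$. Their sum is $O(M^{1+2\delta+18\tau\delta-1/(4\tau)}\mu^{-2})$, and this exponent is less than $1-\delta$. ∎

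**From now on, the basis of $\Gamma$ is the one given by Proposition 7.**

## 5 Encoding equations in small divisors

We first record how constants depend on $\nu$. The functions below involve $\nu$ only through finitely many coefficients, each a polynomial in $\nu$. Consequently, implied constants in upper bounds, and thresholds hidden in the words "for large $N$", are bounded by a fixed polynomial in $\nu$. The only exception is in arguments that assume a solution $y$. There the constants may depend on $y$, and we never need to compute them.

### 5.1 A function that detects solutions

Enforcing integrality with sines goes back to Richardson [16]. Reading several integers from fractional parts is familiar from generalised polynomials (see [1]). We need a version that is stable under taking multiples.

Let $P^*(y_0,y)=y_0^dP(\nu;y/y_0)$. For real $Y$ and $N\ge1$, put $\phi_j=\sin(YN^j)$ and $\chi_j=1-\cos(YN^j)$. Define
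$$\begin{aligned}\Pi(Y,N)={}&-1+(Y-6)^2+N^{2r}\chi_0+N^{2r-2}\chi_1+N^{4r}(\phi_1-N\phi_0)^2\\&+N^{2d-1}\sum_{j=r}^{2r}\chi_j^{\,d}+P^*(Y,N\phi_r,\dots,N\phi_{2r-1})^2 .\end{aligned}$$

**Lemma 8.**

1. *If $\nu$ is unsolvable, then $\Pi(Y,N)\ge0$ for all $Y$ and all large real $N$.*
2. *Suppose $P(\nu;y)=0$ with $y\in\mathbb Z^r$. For a positive integer $N$, put $Y_N=2\pi\left(1+\sum_{i=1}^ry_iN^{-r-i}\right)$. Then, for all integers $\ell\ge1$,*
$$\Pi(\ell Y_N,N)=(2\pi\ell-6)^2-1+O(\ell^{2d+4}/N).$$

*Proof.* (1) Suppose $\Pi<0$. Every summand after the first is non-negative, and hence less than $1$. In particular $5<Y<7$. Write $YN^j/2\pi=p_j+x_j$ with $p_j\in\mathbb Z$ and $|x_j|\le1/2$. Then $p_0=1$. Since $\chi_j\ge8x_j^2$,
$$|x_0|\le N^{-r},\qquad|x_1|\le N^{1-r},\qquad|x_j|\le N^{-1+1/(2d)}\quad(r\le j\le2r).$$
Using $\phi_j=2\pi x_j+O(|x_j|^3)$ and $r\ge3$, we get
$$N-p_1=x_1-Nx_0=\frac{\phi_1-N\phi_0}{2\pi}+O(N^{3-3r})=O(N^{-2r}).$$
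For $1\le i\le r$ and $j=r+i-1$, define the integer $y_i=p_{j+1}-p_1p_j$. Then
$$Nx_j=y_i-(N-p_1)p_j+x_{j+1}=y_i+O(N^{-1+1/(2d)}).$$
It follows that $y_i=O(N^{1/(2d)})$ and $N\phi_j/Y=y_i+O(N^{-1+1/(2d)})$. The last summand of $\Pi$ now gives $|P(\nu;y)|\le5^{-d}+O(N^{-1/2})$. For large $N$, the integer $P(\nu;y)$ vanishes, so $\nu$ is solvable.

(2) Here $Y_NN^j/2\pi\equiv x_j\pmod 1$, where
$$x_0=O(N^{-r-1}),\qquad x_1=Nx_0,\qquad x_{r+i-1}=y_i/N+O(N^{-2}),\qquad x_{2r}=0.$$
At $Y=\ell Y_N$, the summands containing a $\chi_j$ are $O(\ell^{2d}/N)$, and $\phi_1-N\phi_0=O(\ell^3N^{-3r})$. The argument of $P^*$ has size $O(\ell)$, and is within $O(\ell^3/N)$ of the zero $2\pi\ell(1,y)$ of $P^*$. The estimate follows. ∎

Fix an integer $E\ge2r$, independent of $\nu$, such that for $Y\ge0$,
$$\begin{aligned}|\partial_Y^i(N\partial_N)^j\Pi|&\ll N^{E-1}(1+Y)^E&&(i+j\le3),\\ |\partial_Y^i\Pi|&\ll_i N^{E+2ri}(1+Y)^E&&(i\ge0).\end{aligned} \tag{6}$$
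Choose an even integer $A\ge(E+7)/\delta$, and then set
$$J=7\tau,\qquad C=E+A(J+3\tau+5),\qquad D=2JC+1,\qquad B=4D,\qquad H=2AB .$$
None of these parameters depends on $\nu$.

### 5.2 The turning strip

For real $N\ge1$ and $m\in\mathbb R^2$, we use the coordinates
$$Y=\frac{m_1}{N^A},\qquad Z=\frac{m_2}{N^{A-1}},\qquad X=\frac{Nm_2-m_1}{N^6}=L(Z-Y),\qquad\text{where } L=N^{A-6}.$$
The region where $X$ is bounded is a thin strip of slope $1/N$. The operator $\mathcal D=N\partial_N$, taken at fixed $m$, satisfies
$$\mathcal DY=-AY,\qquad\mathcal DZ=-(A-1)Z,\qquad\mathcal DX=LY-5X. \tag{7}$$

Write $x_+=\max(x,0)$, and put $\psi(x)=x_+^Be^{-x}$ and $\Psi(x)=\int_{-\infty}^x\psi$. Our Fourier coefficients are
$$b(N,m)=N^E\psi(Y)\psi(Z)+Y_+^{2B}e^{-2BZ}\,\Psi(X)\,\Pi(Y,N).$$
They vanish unless $m_1,m_2>0$, and **all sums over $m$ below range over pairs of positive integers**. The second summand is supported on $0\le Y\le Z$. Define
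$$\beta=(HD+\mathcal D)b,\qquad\qquad\mathcal E(N)=\sum_m\frac{\beta(N,m)}{|1-\gamma^m|^2}.$$
By (6) and (7), for $0\le k\le3$ and $0\le j\le J+1$,
$$\left|\mathcal D^k\!\left(b\,e^{-ijm_1/N}\right)\right|\ll N^{E+3A}e^{-(Y+Z)/2}. \tag{8}$$
Our choice of $C$ ensures that
$$\sum_mN^{E+3A}\,|m|^{J+3\tau}\,e^{-(Y+Z)/2}\ll N^C. \tag{9}$$
In particular, $|\mathcal E(N)|\ll N^C$ by Theorem 4.

**Proposition 9.**

1. *If $\nu$ is unsolvable, then $\mathcal E(N)\ge0$ for all large $N$.*
2. *If $\nu$ is solvable, there is a sequence of integers $N_0\to\infty$, with intervals $I\subset[N_0-1,N_0+1]$ of length $N_0^{7-A}$, along which $\sup_I\mathcal E\to-\infty$.*

*Proof.* Applying $HD+\mathcal D$ to the first summand of $b$ multiplies it by
$$HD+E+A(Y-B)+(A-1)(Z-B),$$
which is at least $1$ on its support. Applying it to the second summand gives $L\beta_1$, where
$$\beta_1=Y_+^{2B+1}e^{-2BZ}\,\psi(X)\,\Pi(Y,N),$$
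plus a remainder. Since $\Psi(X)$ and $X\psi(X)$ are bounded, and $0\le Y\le Z$ on the support, the absolute value of this remainder is
$$\ll N^{E-1}Y^{2B}e^{-2BZ}(1+Z)^{E+1}\ll N^{E-1}\psi(Y)\psi(Z).$$
For large $N$ the first summand absorbs it. Thus
$$\beta=\beta_0+L\beta_1,\qquad0\le\beta_0\ll N^E(1+Y+Z)\psi(Y)\psi(Z). \tag{10}$$
Part (1) now follows from Lemma 8(1).

For part (2), fix a solution $y$. Let $M\in\mathcal M$ be large, and put $N_0=\lceil M^{1/A}\rceil$. Apply Proposition 7 to $z=Y_{N_0}\cdot(N_0^A,N_0^{A-1})$, obtaining $m$ and $\mu$. Then $m_1/m_2=N_0+O(N_0^2M^{-\delta})$. Set
$$I=\left[\frac{m_1}{m_2}+N_0^{7-A},\ \frac{m_1}{m_2}+2N_0^{7-A}\right].$$
Let $N\in I$. Write $X,Y,Z$ for the coordinates of $m$, and $X',Y',Z'$ for those of a summation variable $m'$. Then $N^A\sim M$, and
$$N=N_0+O(N^2M^{-\delta}),\quad Y=Y_{N_0}+O(NM^{-\delta}),\quad 6\le X\le13,\quad Z=2\pi+o(1). \tag{11}$$
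Recall that $M^\delta\gg N^{E+7}$. We split $\mathcal E(N)$ into four parts.

*Tails.* Terms with $\max(Y',Z')>N^{1/3}$, and terms of $L\beta_1$ with $X'>N$, carry a factor smaller than every power of $N$. Terms of $\beta_0$ with $Y'<N^{-1/3}$ carry the factor $Y'^B\le N^{-C}$. By (9) and Theorem 4, all these contribute $O(1)$. The remaining terms have $|m'|\le M^{1+\delta}$.

*The remaining terms of $\beta_0$.* These have $|m'|\ge M^{1/2}$ and $m_2'/m_1'=Z'/(NY')\le N^{-1/3}\le\alpha$. By Proposition 7(b), they contribute
$$O(N^EM^{1-\delta}\mu^{-2})=o(L\mu^{-2}).$$

*The remaining terms of $L\beta_1$ with $m'\notin\mathbb Zm$.* These have
$$|\det(m,m')|=N^5|m_1X'-m_1'X|\ll N^6M=o(M^{1+\delta}).$$
By Proposition 7(c), they contribute $O(LN^EM^{-\delta}\mu^{-2})=o(L\mu^{-2})$.

*The remaining terms of $L\beta_1$ with $m'=\ell m$.* Here $\ell$ runs from $1$ to some bound at most $N^{1/3}$. Uniformly in this range, $|1-\gamma^{\ell m}|\sim2\pi\ell\mu$, because $\mu\le1/M$. By (6), (11) and Lemma 8(2),
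$$\Pi(\ell Y,N)=(2\pi\ell-6)^2-1+O(\ell^{E+2d+4}/N).$$
The accompanying weights $g_\ell=(\ell Y)^{2B+1}e^{-2B\ell Z}\psi(\ell X)$ satisfy $g_1\gg1$ and
$$g_\ell/g_1\le\ell^{3B+1}e^{-12B(\ell-1)}\le e^{-8(\ell-1)}.$$
These terms therefore contribute at most
$$\frac{Lg_1}{4\pi^2\mu^2}\left((2\pi-6)^2-1+4\pi^2\sum_{\ell\ge2}e^{-8(\ell-1)}+o(1)\right)\le-\frac{Lg_1}{8\pi^2\mu^2}.$$
This dominates the other three parts, and tends to $-\infty$ uniformly on $I$. ∎

## 6 Undecidability for sums of quotients

In this section we prove Theorem 3. Let
$$f(N,x)=\sum_mb(N,m)\cos(m\cdot x),\qquad x\in\mathbb R^2 .$$
At time $t$ we use the slow parameter $N=t^{1/D}$. The function $f$ is sharply peaked at $x=0$. We translate the peak by a multiple of $(1/N,0)$, which will let a rational function recover $N$ from the position of the peak.

### 6.1 Extracting the small divisors

For $1\le j\le J+1$ and $n\ge1$, define
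$$S_j(n)=\sum_{j<k\le jn}\left(\frac kj\right)^{H}f\Big((k/j)^{1/D},\ 2\pi k\theta-\big(j(k/j)^{-1/D},0\big)\Big).$$
We combine these sums as in numerical extrapolation:
$$S(n)=\sum_{j=1}^{J+1}\lambda_jS_j(n),\qquad\lambda_j=(-1)^{j-1}\binom J{j-1}.$$
From now on $N=n^{1/D}$, so that $N^C\le n^{1/J}$. Let $\xi_n\in[-\pi,\pi)^2$ represent $2\pi n\theta-(1/N,0)$ modulo $2\pi\mathbb Z^2$.

**Lemma 10.** *We have*
$$S(n)=\frac{n^{H-1}}{(J+1)D}\,\mathcal E(N)+O\Big(N^C\big(n^H|\xi_n|^J+n^{H-1}|\xi_n|+n^{H-2}\big)\Big).$$

*Proof.* Fix $j$ and $m$, and put $\zeta=\gamma^m$. The contribution of $m$ to $S_j(n)$ is the real part of $\sum_{j<k\le jn}g(k)\zeta^k$, where
$$g(k)=t^H\,b(t^{1/D},m)\exp(-ijm_1t^{-1/D}),\qquad t=k/j .$$
Set
$$\eta_0=\frac1{1-\bar\zeta},\qquad\eta_1=\frac{-\bar\zeta}{(1-\bar\zeta)^2}=\frac1{|1-\zeta|^2},\qquad\eta_2=\frac{\bar\zeta\,(\eta_0/2-\eta_1)}{1-\bar\zeta},$$
and $G(k)=\zeta^k\big(\eta_0g(k)+\eta_1g'(k)+\eta_2g''(k)\big)$. Taylor expansion at $k$ gives
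$$G(k)-G(k-1)=g(k)\zeta^k+O\Big(|1-\zeta|^{-3}\sup_{[k-1,k]}|g'''|\Big).$$
Sum over $k$ and $m$. By (8), (9) and Theorem 4, the Taylor errors, the terms $G(j)$ and the terms $\eta_2g''(jn)$ contribute $O(N^Cn^{H-2})$ in total. For the other two boundary terms, we compute
$$\zeta^{jn}g(jn)=n^Hb\,e^{ijm\cdot\xi_n},\qquad\zeta^{jn}g'(jn)=\frac{n^{H-1}}D\left(\frac\beta j+\frac{im_1b}N\right)e^{ijm\cdot\xi_n},$$
where $b$ and $\beta$ are evaluated at $(N,m)$. For real $x$, the weights satisfy
$$\sum_j\lambda_je^{ijx}=e^{ix}(1-e^{ix})^J=O(|x|^J),\qquad\sum_j\frac{\lambda_j}je^{ijx}=\frac1{J+1}+O(|x|).$$
The first estimate applies to the terms containing $b$, and the second to the term containing $\beta$. Summing over $m$ with (9) completes the proof. ∎

### 6.2 Passing to rational functions

Let $\mathcal P=\mathbb Q[t,\cos x_1,\sin x_1,\cos x_2,\sin x_2]$. The following lemma is proved in Appendix A.

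**Lemma 11.** *Let $1\le j\le J+1$. For $t\ge1$ and $x\in\mathbb R^2$, put $N=t^{1/D}$, and let $\xi\in[-\pi,\pi)^2$ represent $x-(j/N,0)$ modulo $2\pi\mathbb Z^2$.*

1. *There is a non-negative $\Delta_j\in\mathcal P$, independent of $\nu$, such that $|\xi|^2\ll\Delta_j+1/t$ everywhere, and $\Delta_j\ll N^2|\xi|^2+1/t$ when $|\xi|\le N^{-2}$.*
2. *From $\nu$ one can compute a quotient $F_j$ of two elements of $\mathcal P$ such that $F_j(t,x)=f(N,\xi)+O(t^{-3})$. Its denominator is at least $1$, and both degrees are bounded independently of $\nu$.*

*Proof of Theorem 3.* For $n\ge1$, define
$$\sigma_n=\sum_{j=1}^{J+1}\lambda_j\sum_{j<k\le jn}\left(\frac kj\right)^HF_j\!\left(\frac kj,2\pi k\theta\right)\ +\ n^{H-1}\ +\ \big(n^5\Delta_1(n,2\pi n\theta)^J\big)^{H+1}.$$
We call the last summand the *penalty*. By Lemma 11(2), the double sum is $S(n)+O(n^{H-2})$.

The difference $\sigma_{n+1}-\sigma_n$ involves $F_j$ only at $k=jn+1,\dots,jn+j$. For each such $k$, the sines and cosines of $2\pi k\theta_1$ and $2\pi k\theta_2$ are rational polynomials in the real and imaginary parts of $\gamma_1^n,\gamma_2^n$. Multiplying the denominators, we compute $U,V\in\mathcal R(d_0)$, with $d_0$ independent of $\nu$ and $V_k\ge1$, such that
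$$\sum_{k<n}U_k/V_k=\sigma_{n+1}-\sigma_1 .$$

**Suppose $\nu$ is unsolvable**, and let $n$ be large. If $|\xi_n|\le n^{-2/J}$, the error in Lemma 10 is $O(n^{H-1-1/J})$. The penalty and $\mathcal E(N)$ are non-negative, so
$$\sigma_n\ge n^{H-1}-O(n^{H-1-1/J})\ge0.$$
If $|\xi_n|>n^{-2/J}$, then $\Delta_1\gg n^{-4/J}$, and the penalty is $\gg n^{H+1}$. The other summands are $O(n^{H+1/J})$, so again $\sigma_n\ge0$.

As recorded at the start of §5, the threshold for $n$ is bounded by a fixed polynomial in $\nu$. Evaluating the finitely many rationals $\sigma_n$ below that bound yields $K$. This computation can be performed for every $\nu$.

**Suppose $\nu$ is solvable**, and take an interval $I$ from Proposition 9(2). Let $n_0$ be an integer nearest to the midpoint of $\{N^D:N\in I\}$. Since $D\ge4A$, this set is an interval of length $\gg n_0^{3/4}$. Lemma 6 gives an integer $n$ with $|n-n_0|\le n_0^{1/2}$ and
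$$2\pi n\theta\equiv(n_0^{-1/D},0)+O(n_0^{-1/(2\tau)})\pmod{2\pi\mathbb Z^2}.$$
Then $N=n^{1/D}\in I$ and $|\xi_n|\ll n^{-1/(2\tau)}=n^{-7/(2J)}$. Lemma 11(1) gives $\Delta_1\ll n^{-6/J}$, so the penalty is $o(1)$. By Lemma 10,
$$\frac{\sigma_n}{n^{H-1}}=\frac{\mathcal E(N)}{(J+1)D}+1+o(1),$$
which tends to $-\infty$ along the sequence of intervals. ∎

## 7 Undecidability of Robust Positivity

We now prove Theorem 1. Let $\mathcal W$ be a shape that is not a polytope.

**Finding curvature.** The support function $h$ is semialgebraic. It is therefore analytic on a dense open semialgebraic set, which has finitely many components [6]. Suppose its Hessian vanished throughout this set. Then $h$ would be linear on each component. By convexity it would be the maximum of finitely many linear forms, and $\mathcal W$ would be a polytope.

The Hessian is thus non-zero and positive semidefinite at some rational point $\mathbf p_0$. For a suitable rational vector $\mathbf p_1$,
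$$h(\mathbf p_0+x\mathbf p_1)=h_0+h_1x+h_2x^2+O(x^3)\qquad(0\le x\le1), \tag{12}$$
where $h_0,h_1,h_2$ are real algebraic and $h_2>0$.

**The fixed recurrence.** Choose an integer $\rho\ge2$ such that $\rho\gamma^m\in\mathbb Z[i]$ whenever $|m_1|,|m_2|\le3d_0$. Let $\mathbf a$ have the characteristic roots
$$1,\qquad\rho\gamma^m,\qquad\rho^2\gamma^m\qquad(m\in\mathbb Z^2,\ |m_1|,|m_2|\le3d_0),$$
each with multiplicity $3d_0+2$. These are Gaussian integers, closed under conjugation, so $\mathbf a$ has integer coefficients. It depends on neither $\nu$ nor $\mathcal W$.

**The instance.** Given $\nu$, compute $U,V,K$ as in Theorem 3. Compute an integer multiple $T_k$ of the polynomial $(k+1)^{d_0}$ with $T_k\ge|U_k|+1$ for all $k$. Put $U'_k=T_kV_k-U_k\ge1$, and define
$$\mathbf q_k=\rho^{2k}U_k'V_k\,\mathbf p_0+\rho^kU'_k\,\mathbf p_1,\qquad u_n=K'+\sum_{k<n}\left(h_0\rho^{2k}U'_kV_k+h_1\rho^kU'_k+h_2T_k\right),$$
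where the integer $K'$ is chosen below. All these sequences satisfy $\mathbf a$, so they determine $\mathbf c$ and $\mathbf B$ as in §2.

By positive homogeneity and (12), with $x=\rho^{-k}/V_k$,
$$h(\mathbf q_k)=h_0\rho^{2k}U'_kV_k+h_1\rho^kU'_k+h_2\left(T_k-\frac{U_k}{V_k}\right)+O(\rho^{-k}U'_k).$$
As $U'_k$ grows polynomially, the absolute values of the errors sum to at most a computable number $K''$. Hence (2) gives
$$\left|\ \min\mathbf e_1^T\mathbf x_n-K'-h_2\sum_{k<n}\frac{U_k}{V_k}\ \right|\le K''\qquad\text{for all }n .$$
Take $K'\ge h_2K+K''$. If $\nu$ is unsolvable, the minimum is non-negative for every $n$, and both problems have the answer YES. If $\nu$ is solvable, the minimum is negative infinitely often, and both have the answer NO.

Both problems are therefore $\Pi_1^0$-hard. Problem 1 is in $\Pi^0_1$, because the sign of (2) at a given $n$ is decidable in the First Order Theory of the Reals.

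For the disc, take $\mathbf p_0=(1,0)$ and $\mathbf p_1=(0,1)$. Then $(h_0,h_1,h_2)=(1,0,\tfrac12)$, and the instance is rational. Scaling $\mathbf c$ and $\mathbf B$ by a common denominator makes it integral without changing either answer. This proves Theorem 1 and Corollary 2. ∎

## 8 Extensions and Perspective

In Corollary 2, the disturbances range over a planar ellipse in the state space. Undecidability persists for suitable full-dimensional neighbourhoods.

**Corollary 12.** *For some fixed integer recurrence of order $\kappa$, Problems 1 and 2 are undecidable when $\mathbf B$ is invertible and $\mathcal W$ is the unit ball of the norm $\max\big(\sqrt{w_1^2+w_2^2},|w_3|,\dots,|w_\kappa|\big)$.*

*Proof.* Take the instance for the disc, write $\mathbf q_k=(v_k,w_k)$, and add the simple root $\rho^3$ to the recurrence. Extend $v_k,w_k,\rho^{3k}$ to a rational basis of the solution space by sequences $g^{(3)},\dots,g^{(\kappa-1)}$. Let $g^{(\kappa)}$ be minus the sum of the added sequences.

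For a computable integer $K_0>0$, the sequences $K_0\rho^{3k}+g_k^{(i)}$, $3\le i\le\kappa$, are non-negative. Together with $v,w$ they form a basis, so using them as the other coordinates of $\mathbf q_k$ makes $\mathbf B$ invertible. The support function increases by $(\kappa-2)K_0\rho^{3k}$. Adding the partial sums of this sequence to $u$ leaves (2) unchanged. ∎

Theorem 3 also bears on the energy constraints of Aghamov *et al.* [2], which require the weight accumulated along an orbit to stay above a bound. All sequences in $\mathcal R(d_0)$ are linear functions of one fixed rational orbit. Energy constraints are thus undecidable for weights that are quotients of two linear forms, and so is the existence of a sufficient initial credit.

Our recurrence has repeated roots and a very large order. It is not explicit, because the basis in Proposition 7 is selected by a compactness argument. That selection is a single integer matrix, independent of the input, so it does not affect the computability of the reduction. It would be interesting to find an explicit recurrence of modest order.

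We do not settle ordinary Positivity, or the problems of [18] in which only the initialisation is perturbed. Two cases of Problem 1 also remain outside our proof. The first is the full-dimensional Euclidean ball with invertible $\mathbf B$. The second is that of polytopes, which includes the nearly linear recurrences of [17]. A piecewise linear support function cannot supply the division that (12) provides, so undecidability for polytopes would need a different mechanism.

## References

1. B. Adamczewski and J. Konieczny. Bracket words: a generalisation of Sturmian words arising from generalised polynomials. *Trans. Amer. Math. Soc.* 376, 2023.
2. R. Aghamov, C. Baier, T. Karimov, J. Ouaknine and J. Piribauer. Linear dynamical systems with weight functions. arXiv:2405.06512.
3. S. Akshay, H. Bazille, B. Genest and M. Vahanwala. On robustness for the Skolem, Positivity and Ultimate Positivity Problems. arXiv:2211.02365.
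4. A. Baker and G. Wüstholz. Logarithmic forms and group varieties. *J. reine angew. Math.* 442, 1993.
5. W. Banaszczyk. New bounds in some transference theorems in the geometry of numbers. *Math. Ann.* 296, 1993.
6. J. Bochnak, M. Coste and M.-F. Roy. *Real Algebraic Geometry.* Springer, 1998.
7. J. D'Costa, T. Karimov, R. Majumdar, J. Ouaknine, M. Salamati, S. Soudjani and J. Worrell. The Pseudo-Skolem Problem is decidable. *MFCS*, 2021.
8. J. D'Costa, T. Karimov, R. Majumdar, J. Ouaknine, M. Salamati and J. Worrell. The pseudo-reachability problem for diagonalisable linear dynamical systems. arXiv:2204.12253.
9. N. Fijalkow, J. Ouaknine, A. Pouly, J. Sousa-Pinto and J. Worrell. On the decidability of reachability in linear time-invariant systems. arXiv:1802.06575.
10. K. He and W. Jian. Effective noncancellation and Positivity for simple linear recurrences. arXiv:2612.20630.
11. V. Jarník. Zum Khintchineschen "Übertragungssatz". *Trav. Inst. Math. Tbilissi* 3, 1938.
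12. T. Karimov, E. Kelmendi, J. Ouaknine and J. Worrell. What's decidable about discrete linear dynamical systems? arXiv:2206.11412.
13. E. Lefaucheux, J. Ouaknine, D. Purser and M. Sharifi. Model checking linear dynamical systems under floating-point rounding. arXiv:2211.04301.
14. Yu. Matiyasevich. *Hilbert's Tenth Problem.* MIT Press, 1993.
15. J. Ouaknine and J. Worrell. Positivity problems for low-order linear recurrence sequences. *SODA*, 2014.
16. D. Richardson. Some undecidable problems involving elementary functions of a real variable. *J. Symbolic Logic* 33, 1968.
17. M. Shirmohammadi and J. Worrell. Positivity of second-order nearly linearly recurrent sequences. arXiv:2508.00944.
18. M. Vahanwala. Robust Positivity Problems for Linear Recurrence Sequences. arXiv:2305.04870.
19. *Decidability of the Skolem Problem for integer linear recurrence sequences.* arXiv:2612.20482.

## A Appendix: Rational approximation

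We prove Lemma 11. Its estimates are immediate for bounded $t$, so we assume that $t$ is large.

### A.1 Replacing the sum by an integral

Let
$$\Phi(N,x)=\int_{\mathbb R^2}b(N,m)\cos(m\cdot x)\,dm .$$
We claim that $\Phi$ is a quotient of polynomials in $\mathbb Q[N,x_1,x_2]$, whose denominator is at least $1$ on all of $\mathbb R^3$.

Integrate the first summand of $b$ in the variables $(Y,Z)$, and the second in the variables $(Y,Z-Y)$. In each case, denote the variables by $(s_1,s_2)$. The domain is the positive quadrant and the Jacobian is $N^{2A-1}$. For $X\ge0$,
$$\Psi(X)=B!\Big(1-e^{-X}\sum_{k\le B}X^k/k!\Big).$$
Expanding the sines and cosines makes the integrand a $\mathbb Q(i)[N]$-linear combination of terms $s_1^{k_1}s_2^{k_2}e^{-z_1s_1-z_2s_2}$. Here $z_1,z_2\in\mathbb Z[i][N,x_1,x_2]$ have real parts in $\{1,\ 2B,\ 2B+N^{A-6}\}$. Such a term integrates to $k_1!\,k_2!\,z_1^{-k_1-1}z_2^{-k_2-1}$. Since $A$ is even, $|z_1|,|z_2|\ge1$ on $\mathbb R^3$, and the claim follows.

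The degrees are independent of $\nu$, and the coefficients are polynomial in $\nu$. In particular, $\Phi$ and its gradient grow at most polynomially on $\mathbb R^3$.

The function $b(N,\cdot)$ is of class $C^{B-1}$. By (6) and the definitions of $X,Y,Z$, each differentiation in $m$ gains a factor $N^{-5}$. Its derivatives of order $B-1$ therefore have $L^1$-norm $O(N^{C-5(B-1)})$. Integration by parts gives
$$|\Phi(N,x)|\ll N^C(N^5|x|)^{1-B}.$$
By Poisson summation, $f(N,\xi)=\sum_{p\in\mathbb Z^2}\Phi(N,\xi+2\pi p)$. Since $B=4D$ and $D>C$, we conclude that
$$f(N,\xi)=\Phi(N,\xi)+O(t^{-3}),\qquad\text{and}\qquad\Phi(N,\xi)=O(t^{-3})\ \text{ if }|\xi|\ge N^{-4}. \tag{13}$$

### A.2 Polynomial coordinates near the peak

Let $q$ be a large fixed integer, and put $Q=(q+2)D$. Let $T_1$ be the Taylor polynomial of degree $Q$ of $\arcsin$ at $0$, and $T_2$ that of $u^{-1/D}$ at $1$. Both have rational coefficients. Define the following elements of $\mathcal P$:
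$$\hat x_i=T_1(\sin x_i),\qquad u=t(\hat x_1/j)^D,\qquad\hat s=\hat x_1T_2(u)/j,$$
$$\hat N=t\hat s^{D-1},\qquad\hat\xi=(\hat x_1-j\hat s,\ \hat x_2),\qquad\Delta_j=(u-1)^2+(1-\cos x_1)^Q+(1-\cos x_2).$$
By periodicity, take $x\in[-\pi,\pi)^2$.

Suppose $|\xi|\le N^{-2}$. Then $x=O(1/N)$ and $\hat x_i=x_i+O(N^{-Q})$, so
$$u=(N\hat x_1/j)^D=1+O(N|\xi|+N^{1-Q}).$$
This gives the upper bound on $\Delta_j$ in Lemma 11(1). Moreover, $u-1=O(1/N)$ and $\hat x_1u^{-1/D}/j=1/N$. Hence $\hat s=1/N+O(N^{-Q})$, and
$$\hat N=N+O(t^{-q}),\qquad\hat\xi=\xi+O(t^{-q})\qquad\text{if }|\xi|\le N^{-2}. \tag{14}$$

For the other bound in Lemma 11(1), we may assume that $\Delta_j$ is below a small constant. Then $x$ is near $0$, so $|x_1|\ll|\hat x_1|$. As $D$ is odd, $N\hat x_1/j=1+O(\sqrt{\Delta_j})$. Thus $x_1=O(1/N)$ and $\hat x_1=x_1+O(N^{-Q})$. It follows that $|\xi_1|\ll\sqrt{\Delta_j}+N^{-Q}$ and $|\xi_2|\ll\sqrt{\Delta_j}$. This proves part (1).

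### A.3 Cutting off away from the peak

Choose $q$ large enough in terms of the growth of $\nabla\Phi$. Then (14) gives $\Phi(\hat N,\hat\xi)=\Phi(N,\xi)+O(t^{-3})$ whenever $|\xi|\le N^{-2}$. Next, choose an integer $q'\ge3$ such that $\Phi(\hat N,\hat\xi)=O(t^{q'-3})$ for all $x$. Neither choice depends on $\nu$. Set
$$F_j=\frac{\Phi(\hat N,\hat\xi)}{1+(t^5\Delta_j^D)^{q'}}.$$
This quotient has the required form. There are three cases.

- If $|\xi|\le N^{-4}$, then $\Delta_j\ll N^{-6}$, and the displayed denominator is $1+O(t^{-q'})$. Hence $F_j=\Phi(N,\xi)+O(t^{-3})$.
- If $N^{-4}<|\xi|\le N^{-2}$, then the numerator is $O(t^{-3})$ by (13), and so is $F_j$.
- If $|\xi|>N^{-2}$, then $\Delta_j\gg N^{-4}$, and the displayed denominator is $\gg t^{q'}$. Again $F_j=O(t^{-3})$.

In each case, (13) gives $F_j(t,x)=f(N,\xi)+O(t^{-3})$. This proves part (2). ∎
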